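\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathsf{FC}}
\newcommand{\fcreg}{\mathsf{FC}[\mathsf{REG}]}
\newcommand{\Facs}{\mathsf{Facs}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\Sys}{\mathcal{Q}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Exit}{\mathsf{Exit}}

\title{Generalized Core Spanner Selectability\\ via an Exact Fooling Lemma for FC}
\author{Claude}
\date{Autonomous unpublished manuscript}

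\begin{document}
\maketitle

\begin{abstract}
Thompson and Freydenberger showed that eight specific word relations cannot be selected by generalized core spanners. We determine exactly which relations can be selected within four classes, of any arity, that together contain these eight: bounded relations, commutative relations, deterministic rational relations, and nondeterministic regular (MSO) transductions. In each class, selectability is equivalent to one condition on the exponents of repeated words, has an explicit structural description, and coincides with selectability by core spanners. For the last two classes it is decidable. For unions of two deterministic rational relations, the condition on exponents is no longer sufficient, the two kinds of spanners differ, and selectability is undecidable.
\end{abstract}

\section{Introduction}
A fooling argument shows that a relation is not definable by changing how often some word is repeated. This paper finds the exact form of this argument for the logic $\fcreg$, and proves that for several standard classes of relations it accounts for every case of inexpressibility.

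\paragraph*{Document Spanners.}
Spanners, introduced by Fagin, Kimelfeld, Reiss, and Vansummeren~\cite{FKRV}, extract tables of intervals from a text and combine them with relational operators. \emph{Core spanners} may use union, projection, join, and a test for equality of the extracted words. \emph{Generalized core spanners} may also use difference. A relation on words is \emph{selectable} by one of these classes if a test for it can be added without gaining expressive power. We ask which relations are selectable.

\paragraph*{Fooling Arguments and FC.}
By a result of Freydenberger and Peterfreund~\cite{FP}, generalized core spanners select exactly the relations definable in $\fcreg$, which is first-order logic over the factors of a word with concatenation and regular constraints. Thompson and Freydenberger~\cite{TF} proved a Fooling Lemma: if $u$ and $v$ are primitive and not conjugate, then no formula can make the exponent of $v$ an injective function of the exponent of $u$. Their main theorem deduces that eight relations are not selectable. These are equal letter counts, addition and multiplication of lengths, scattered subword, permutation, reversal, shuffle, and the graph of a morphism.

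We call a relation \emph{locally split} if, on every family of tuples obtained by repeating fixed words, it is a Boolean combination of Presburger conditions, each involving only the exponents of words with conjugate primitive roots. Every selectable relation is locally split. Our main result, Theorem~\ref{thm:main}, proves the converse for bounded relations, commutative relations, deterministic rational relations, and regular transductions. The third class contains all automatic relations, and the fourth contains all functions computed by two-way transducers. The theorem also describes the selectable members of each class. For instance, a regular transduction is selectable if and only if its outputs consist of a bounded number of letters and factors of the input. Difference is never needed in these four classes, and selectability is decidable in the last two.

One would like the same theorem for all rational relations. Theorem~\ref{thm:limits} shows that it is false already for unions of two deterministic ones.

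\paragraph*{Related Work.}
Before~\cite{TF}, generalized core spanners were known to define only semi-linear languages over one letter~\cite{PCFK}, and to be unable to compare lengths~\cite{FP}. The latter proof uses the Feferman--Vaught method, which we also use. Thompson, Schweikardt, and Freydenberger~\cite{TSF} have since characterized the regular languages definable in $\fc$. That result concerns the logic without regular constraints, so it excludes no relation for spanners. For core spanners and word equations, there are inexpressibility methods that rewrite a solution~\cite{KMP,Fre,DGGM}, and we borrow this idea for Theorem~\ref{thm:limits}(b).

It is decidable whether a deterministic rational relation is recognizable~\cite{CCG,BG}. This is the special case of our decision problem in which the tapes use disjoint alphabets. Our Rigidity Lemma is a variant of the common witness theorem of Aiswarya, Manuel, and Sunny~\cite{AMS}. The analysis of transducers through idempotent loops and factorization forests follows earlier work such as~\cite{BGMP,MP}.

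\paragraph*{Issues with Standard Techniques.}
A fooling argument examines one bounded family of words at a time. If a relation passes the test on every family, we get one formula per family, and these formulas need not come from a single formula. Theorem~\ref{thm:limits}(a) shows that this obstacle is real. Moreover, an automaton for a selectable relation may read unrelated words in lockstep, which no formula can imitate. Hence we cannot translate the automaton state by state, and we first have to remove this synchronization.

\paragraph*{Structure of the Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inexp} proves the \emph{Exact Fooling Lemma} and states the \emph{Rigidity Lemma}. Section~\ref{sec:exp} gives the converse results, and Section~\ref{sec:main} derives the main theorem and its limits. The three longest proofs are sketched in the text and given in full in the appendix.

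\section{Preliminaries}\label{sec:prelim}
Let $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. We fix a finite alphabet $\Sigma$ with two distinct letters $\ta,\tb$. The set of finite factors of $w$ is $\Facs(w)$. The \emph{color} of a nonempty word is the conjugacy class of its primitive root. If $u$ and $v$ have the same color, then $\Facs(u^\omega)=\Facs(v^\omega)$, and if they also have the same length, then they are conjugate. If their colors differ, then $u^\omega$ and $v^\omega$ have no common factor of length $|u|+|v|$. This is the \emph{periodicity lemma}, see~\cite{Lot}.

We view $M=(\Sigma^*)^k$ as a monoid under componentwise concatenation, with identity $1$. For $x\in M$ and $J\subseteq[k]$, we write $x[i]$ for the $i$-th component, and $x[J]$ for the tuple that agrees with $x$ on $J$ and is empty elsewhere. The tuple $d_J(w)$ has the word $w$ on $J$ and $\eps$ elsewhere, and $d_i=d_{\{i\}}$. For $R\subseteq M$, let $x^{-1}R=\{y\mid xy\in R\}$.

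The semi-linear subsets of $\N^m$ are, effectively, the sets definable in Presburger arithmetic~\cite{GS}. Each is a finite disjoint union of linear sets $b+\N c_1+\dots+\N c_r$ in which every element has a unique representation~\cite{ES}.

\paragraph*{The logic FC.}
An $\fcreg$-formula is a first-order formula with atoms $x\doteq y\cdot z$ and $x\in L$, where $L$ is regular. On a word $w$, its variables range over $\Facs(w)$. Constants can be expressed with singleton languages. A relation $R\subseteq M$ is \emph{definable} if one formula defines $R\cap\Facs(w)^k$ on every word $w$.

We use spanners only through two facts~\cite{FP,Fre}. A relation is selectable by generalized core spanners if and only if it is definable. It is selectable by core spanners if and only if it is definable by an existential-positive formula that may use a symbol for the whole word~$w$.

\paragraph*{Classes of relations.}
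A \emph{pattern} $\alpha$ is a $k$-tuple of products of fixed words and powers $u_j^{n_j}$, where $u_1,\dots,u_m\in\Sigma^+$ are fixed and each of the variables $n_1,\dots,n_m$ occurs exactly once. It defines a map $\alpha\colon\N^m\to M$. We consider the following classes of relations $R\subseteq M$.
\begin{itemize}
\item $R$ is \emph{bounded} if $R\subseteq\alpha(\N^m)$ for some pattern $\alpha$.
\item $R$ is \emph{commutative} if it is invariant under permuting the letters within any one component.
\item $R$ is \emph{rational} if it is accepted by a finite automaton with transition labels $d_i(a)$. Such an automaton is \emph{deterministic} if it has one initial state, and each state has a tape $i$ such that its outgoing transitions carry distinct labels $d_i(a)$. The relation $R$ is \emph{deterministic rational} if some deterministic automaton over $\Sigma\cup\{\dashv\}$ accepts $x\cdot d_{[k]}(\dashv)$ exactly for $x\in R$. These relations are rational and closed under complement~\cite{FR}.
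\item $R$ is a \emph{regular transduction} if it is computed by a nondeterministic streaming string transducer. This is a finite automaton that reads the first component, the \emph{input}. Each state $q$ has a finite set $V_q$ of word registers, which are empty at the start. A transition from $p$ to $q$ reads one letter and carries an update $\sigma\colon V_q\to(\Sigma\cup V_p)^*$ that uses every register of $V_p$ exactly once in total. Each final state $q$ produces the other $k-1$ components, the \emph{outputs}, from words over $\Sigma\cup V_q$ that again use every register exactly once in total.
\end{itemize}
The usual definition of these transducers allows registers to be dropped. This makes no difference, since a transducer can guess which registers reach the output. For $k=2$, they compute the nondeterministic MSO transductions~\cite{AD}. Note that the length of the outputs is at most linear in the length of the input.

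\begin{definition}
The \emph{exponent set} of $R$ on a pattern $\alpha$ is $E(R,\alpha)=\{\vec n\in\N^m\mid\alpha(\vec n)\in R\}$. Give $n_j$ the color of $u_j$. A subset of $\N^m$ \emph{splits} if it is a finite union of products $\prod_c S_c$, where $S_c$ is a semi-linear set of values for the variables of color $c$. The relation $R$ is \emph{locally split} if $E(R,\alpha)$ splits for every pattern $\alpha$.
\end{definition}

The sets that split form a Boolean algebra that contains the finite sets.

\begin{lemma}\label{lem:effective}
If $R$ is rational or a regular transduction, then $E(R,\alpha)$ is effectively semi-linear, and one can decide whether it splits.
\end{lemma}
\begin{proof}
The language $\{x[1]\#\cdots\#x[k]\mid x\in R\}$ is multiple context-free: use one nonterminal per state. Such languages are effectively closed under rational transductions and have effectively semi-linear Parikh images~\cite{SMFK}. Apply the transduction that relates the encoding of $\alpha(\vec n)$ to $c_1^{n_1}\cdots c_m^{n_m}$, for new letters $c_j$.

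For each color, call two assignments to its variables equivalent if they have the same completions in $E=E(R,\alpha)$. If $E$ splits, these equivalences have finite index. The converse also holds, because $E$ is a union of products of their classes and the classes are semi-linear. Finite index is expressed by a Presburger sentence: there is a bound below which every class has a member.
\end{proof}

\paragraph*{Positive relations.}
A word is \emph{$K$-built} from a tuple $x$ if it is a product of at most $K$ words, each a letter or a factor of a component of $x$. A relation $R$ is \emph{positive} if there are a number $K$ and a combination $\Phi(x,y)$ of word equations and regular constraints by $\land$ and $\lor$ such that $R=\{x\mid\exists y\colon\Phi(x,y)\}$ over $\Sigma^*$, and every $x\in R$ has a witness $y$ whose components are $K$-built from $x$.

Being built is transitive, up to the value of $K$. Hence positive relations are closed under finite unions, intersections, and Cartesian products. They are also closed under \emph{assembling}, which forms new components by concatenating constants and old components, each old component being used at least once.

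We use the following form of Levi's lemma. We have $z_1\cdots z_r=z'_1\cdots z'_s$ if and only if there are words $p_{ij}$, empty outside some chain in the product order on $[r]\times[s]$, such that
\begin{equation}\label{eq:levi}
z_i=p_{i1}\cdots p_{is}\quad\text{and}\quad z'_j=p_{1j}\cdots p_{rj}\qquad\text{for all } i,j.
\end{equation}
Here $p_{ij}$ is the overlap of $z_i$ and $z'_j$.

\begin{lemma}\label{lem:positive}
Positive relations are selectable by core spanners.
\end{lemma}
\begin{proof}
Replace each quantified variable by a product of $K$ new variables or letters, with a disjunction over the choices. A regular constraint on a product is a finite disjunction of conjunctions of regular constraints on its terms. Rewrite each equation by~\eqref{eq:levi}, listing the possibilities for those $p_{ij}$ that are part of a letter. Now every $x\in R$ has a witness in which all variables, and all partial products in~\eqref{eq:levi}, are factors of components of $x$. So the formula still defines $R$ when its variables are restricted to $\Facs(w)$.
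\end{proof}

\section{FC[REG] Inexpressibility}\label{sec:inexp}
We first show that definable relations are locally split. We then study what this condition means for two words that grow together.

\subsection{The Splitting Lemma}
The following lemma plays the role of the Pseudo-Congruence Lemma of~\cite{TF}. It allows regular constraints, and the parts may be interleaved in any way.

Let $L_1,\dots,L_h$ be nonempty languages that are closed under factors and have pairwise finite intersections. Take finitely many variables, each with a \emph{sort} $c\in[h]$ and ranging over $L_c$. Given their values, let $\mathfrak U_c$ be the structure whose universe consists of $\eps$ and the factors of the values of sort $c$. It has concatenation, the regular constraints, and constants for these values.

\begin{lemma}[Splitting Lemma]\label{lem:splitting}
Let $R$ be definable, and let $t$ be a $k$-tuple of products of letters and variables in which every variable occurs. Then the condition $t\in R$ is equivalent to a fixed Boolean combination of first-order statements, each about a single $\mathfrak U_c$. In particular, its solutions form a finite union of Cartesian products with one factor per sort.
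\end{lemma}
\begin{proof}
Treat the letters as constants of an additional sort with the fixed universe $\Sigma\cup\{\eps\}$. We work in the many-sorted structure that has no relations between different sorts.

Equality of two words of different sorts is expressible, as a disjunction over the finitely many words that the sorts can share. Equality of two products of sorted variables is then expressible by~\eqref{eq:levi}: quantify one copy of $p_{ij}$ in the sort of $z_i$ and one in the sort of $z'_j$, and state that they are equal. Regular constraints on products are expressible as in Lemma~\ref{lem:positive}.

Let $w=t[1]\cdots t[k]$, and write $w=s_1\cdots s_n$, where each $s_i$ is a letter or a variable. Every factor of $w$ is a product $z=z_1\cdots z_n$ with $z_i$ in the sort of $s_i$. Such a product is a factor of $w$ if and only if $z'zz''=w$ for two more such products. So the formula for $R$, evaluated on $w$ at $t$, translates into a many-sorted sentence.

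Finally, every many-sorted formula is a Boolean combination of formulas that use one sort each. To pass an existential quantifier in the induction, put its scope into disjunctive normal form and move the conjuncts of the other sorts outside.
\end{proof}

\subsection{The Exact Fooling Lemma}

\begin{lemma}[Exact Fooling Lemma]\label{lem:fooling}
Every definable relation is locally split. Conversely, if $\alpha$ is a pattern and $E\subseteq\N^m$ splits, then $\alpha(E)$ is positive.
\end{lemma}
\begin{proof}
For each color $c$ in $\alpha$, choose a primitive word $u$ of this color and let $L_c=\Facs(u^\omega)$. These languages have pairwise finite intersections by the periodicity lemma. Apply Lemma~\ref{lem:splitting} with one variable for each power $u_j^{n_j}$.

Encode a factor of $u^\omega$ by its starting position modulo $|u|$ and its length $\ell$. Two codes denote the same word if their lengths agree and their first $\min(\ell,|u|)$ letters agree. So equality and concatenation are Presburger definable, and hence so is being a factor of $u_j^{n_j}$. For a fixed starting position, a regular constraint is an ultimately periodic condition on $\ell$. Thus every statement about $\mathfrak U_c$ is a Presburger condition on the exponents of color $c$, and $E(R,\alpha)$ splits.

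For the converse, we may assume that $E$ is a product of linear sets. Within the color of $u$, it is given by equations $n_j=b_j+\sum_l c_{jl}m_l$ with parameters $m_l\in\N$, where for each $l$ some $c_{jl}$ is nonzero. Choose a word $s_j$ and $e_j\ge1$ with $s_ju_j=u^{e_j}s_j$. Introduce variables $v_l\in u^*$, which stand for $u^{m_l}$, and variables $y_j$ with
\[ s_j\,y_j=u^{e_jb_j}\Bigl(\prod_l v_l^{\,e_jc_{jl}}\Bigr)s_j. \]
This equation says that $y_j=u_j^{n_j}$. Substituting the $y_j$ into $\alpha$ defines $\alpha(E)$. Each $y_j$ is a factor of a component, and each $v_l$ is a factor of some $s_jy_j$.
\end{proof}

The Fooling Lemma of~\cite{TF} follows, since the graph of an injective function on $\N$ is not a finite union of products.

\begin{example}
For $S\subseteq\N^3$, the relation $\{((\ta\tb)^i,\ta^j,(\tb\ta)^l)\mid(i,j,l)\in S\}$ is definable if and only if $S$ is a Boolean combination of semi-linear conditions on $(i,l)$ and semi-linear conditions on $j$.
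\end{example}

\subsection{The Rigidity Lemma}
If two words grow together and always have the same color, then either both are periodic, or one is a shifted copy of the other. For morphisms whose images are always conjugate, the existence of a common shift is due to~\cite{AMS}. We need a version that assumes less and that also covers \emph{antimorphisms}, the maps with $g(zz')=g(z')g(z)$.

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $F$ be a semigroup, $f\colon F\to\Sigma^*$ a morphism, and $g\colon F\to\Sigma^*$ a morphism or an antimorphism. Let $f(z_0)\in u^+$ and $g(z_0)\in v^+$, where $u$ and $v$ are conjugate primitive words. Suppose that for all $m\ge1$ and $z_1,\dots,z_m\in F$, the images of $z_0^{n_1}z_1\cdots z_0^{n_m}z_m$ under $f$ and $g$ have the same color whenever all $n_i$ are large enough. Then one of the following holds.
\begin{itemize}
\item[(a)] $f(F)\subseteq u^*$ and $g(F)\subseteq v^*$.
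\item[(b)] $f(F)\not\subseteq u^*$, and there are words $\ell,r$, at least one of them empty, with $\ell\,g(z)\,r=r\,f(z)\,\ell$ for all $z\in F$.
\end{itemize}
If $g$ is an antimorphism, then (a) holds.
\end{lemma}
\begin{proof}[Proof Sketch]
Long powers of $z_0$ form a periodic background, and each $z_i$ with $f(z_i)\notin u^*$ leaves a mark on it. The distances between the marks are invariant under conjugation. Two marks show that the shift between $f(z)$ and $g(z)$ does not depend on $z$. Three marks detect a reversal of the order. See Appendix~\ref{app:rigid}.
\end{proof}

\section{FC[REG] Expressibility}\label{sec:exp}
Lemma~\ref{lem:fooling} settles the bounded relations. We now show, for each of the three other classes, that its locally split members are positive.

\subsection{The Counting Lemma}
A \emph{counting condition} is given by a letter $a$, a set $J\subseteq[k]$, a number $K$, and a semi-linear set $S\subseteq\N^J$. It holds for $x$ if each $x[i]$ with $i\in J$ has at most $K$ occurrences of letters other than $a$, and $(|x[i]|_a)_{i\in J}\in S$. On the components in $J$, it is a finite union of sets $\alpha(E)$, where $E$ is semi-linear and $\alpha$ repeats only the letter $a$. So it is positive by Lemma~\ref{lem:fooling}.

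\begin{lemma}[Counting Lemma]\label{lem:counting}
Every locally split commutative relation is a finite union of finite intersections of counting conditions and regular constraints on single components.
\end{lemma}
\begin{proof}
Let $S\subseteq\N^{[k]\times\Sigma}$ be the set of letter count vectors of the relation, and let $e_{i,a}$ denote the unit vectors. Then $S$ is the exponent set on the pattern with components $\prod_{a\in\Sigma}a^{n_{i,a}}$. So $S$ splits, with one color per letter.

For letters $a\ne b$, append a power of $ab$, or of $aab$, to component $i$ of this pattern. The new variable is alone in its color. Hence membership is ultimately periodic in it, with a threshold and a period that do not depend on the other variables. This gives $T,N\ge1$, common to all $i,a,b$, such that whenever $\nu_{i,a},\nu_{i,b}\ge T$,
\[ \nu\in S\iff\nu+N(e_{i,a}+e_{i,b})\in S\iff\nu+N(2e_{i,a}+e_{i,b})\in S. \]
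Applying the first equivalence to $\nu+Ne_{i,a}$, we get $\nu\in S\iff\nu+Ne_{i,a}\in S$ for these $\nu$.

Call a letter \emph{frequent} in a word if it occurs at least $T$ times. Partition $\Sigma^*$ into finitely many regular classes according to the set of frequent letters, their counts modulo $N$, and the exact counts of the other letters. Fix a class for each component. If the class has no frequent letter, or at least two, then membership does not depend on which word of the class is used. In each remaining component, only the count of one letter varies. As $S$ splits by letters, membership is a finite union of intersections of counting conditions on these components.
\end{proof}

\subsection{The Tameness Lemma}

\begin{definition}
The \emph{atoms} are the empty set, the singletons of $M$, the sets $d_J(L)=\{d_J(w)\mid w\in L\}$ with $J\neq\emptyset$ and $L$ regular, and the sets $t^*$ with $t=(u^{c_1},\dots,u^{c_k})\ne1$ for a word $u$. A relation is \emph{tame} if it is obtained from atoms by finitely many disjoint unions and unambiguous products. A product $TT'$ is unambiguous if each of its elements has only one factorization.
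\end{definition}

Atoms are positive, so all relations obtained from atoms by unions and products are positive.

\begin{lemma}[Tameness Lemma]\label{lem:tame}
Every locally split deterministic rational relation is tame.
\end{lemma}
\begin{proof}[Proof Sketch]
Consider one strongly connected component of the automaton. By the Rigidity Lemma, its tapes fall into blocks, and the tapes of a block either repeat conjugates of one word or copy each other. If there is a single block, the component is tame. Otherwise, local splitting yields prefixes that can be added to the tapes of one block without changing the relation. We feed the automaton with such prefixes instead of letting it read these tapes. A bounded buffer suffices for this, so we can use induction on the number of tapes that are read. See Appendix~\ref{app:tame}.
\end{proof}

\subsection{The Cut-and-Paste Lemma}
A relation $R$ is \emph{cut-and-paste} if there is a $K$ such that for every $x\in R$, all components of $x$ are $K$-built from $x[1]$.

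\begin{lemma}[Cut-and-Paste Lemma]\label{lem:cut}
If a regular transduction is locally split or cut-and-paste, then it is positive and cut-and-paste. Moreover, the set of transducers that compute locally split relations is recursively enumerable.
\end{lemma}
\begin{proof}[Proof Sketch]
Under either hypothesis, a nonempty word that is pumped by an idempotent loop has the same color as the input of the loop. The Rigidity Lemma turns this into finitely many identities, and each of them can be verified by an algorithm. These identities determine the effect of a sequence of loops from its input and from its first and last loop, unless all words involved are periodic. Simon's factorization forest theorem then gives a positive definition. See Appendix~\ref{app:cut}.
\end{proof}

\section{Generalized Core Spanner Selectability}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $R\subseteq(\Sigma^*)^k$ be bounded, commutative, deterministic rational, or a regular transduction. The following are equivalent.
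\begin{enumerate}
\item[(1)] $R$ is selectable by generalized core spanners.
\item[(2)] $R$ is selectable by core spanners.
\item[(3)] $R$ is locally split.
\item[(4)] $R$ satisfies the condition for its class:
\begin{itemize}
\item bounded: $E(R,\alpha)$ splits for one, equivalently every, pattern $\alpha$ with $R\subseteq\alpha(\N^m)$;
\item commutative: $R$ has the form given in Lemma~\ref{lem:counting};
\item deterministic rational: $R$ is tame;
\item regular transduction: $R$ is cut-and-paste.
\end{itemize}
\end{enumerate}
Given a deterministic multi-tape automaton or a nondeterministic streaming string transducer for $R$, one can decide whether these conditions hold.
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:fooling}. That (3) implies (4) is immediate for bounded relations, and is given by Lemmas~\ref{lem:counting}, \ref{lem:tame}, and~\ref{lem:cut} for the other classes. In each case, we have seen that (4) makes $R$ positive. Then (2) holds by Lemma~\ref{lem:positive}.

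By Lemma~\ref{lem:effective}, a search through all patterns detects a failure of (3). We run it in parallel with a search that detects success. For transducers, Lemma~\ref{lem:cut} provides that search.

For a deterministic automaton, first make it reject all tuples that are not of the form $x\cdot d_{[k]}(\dashv)$ with $x\in M$. Enumerate all expressions formed from atoms by unions and products. Each yields a multi-tape automaton whose number of accepting runs on $x\cdot d_{[k]}(\dashv)$ is the number of ways in which the expression generates $x$. By a theorem of Harju and Karhum\"aki~\cite{HK}, it is decidable whether two multi-tape automata have the same number of accepting runs on every tuple. We apply this test to the given automaton and the automaton of the expression. If $R$ is tame, some expression passes. If some expression passes, then $R$ is positive.
\end{proof}

Each relation in the main theorem of~\cite{TF} is an instance of condition (4). On tuples whose components all contain sufficiently many copies of both $\ta$ and $\tb$, a selectable commutative relation is a finite union of Cartesian products. This excludes equal letter counts, addition, multiplication, and permutation. Scattered subword, shuffle, and reversal are regular transductions, after reordering components. They are not cut-and-paste, as the inputs $(\ta\tb)^n$, $(\ta\tb)^n$, and $(\mathtt{abaabb})^n$ show. The proof in~\cite{TF} treats one particular morphism. We can classify all of them.

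\begin{corollary}
The graph of a morphism $h\colon\Sigma^*\to\Sigma^*$ is selectable by generalized core spanners if and only if $h$ is the identity or erases every letter.
\end{corollary}
\begin{proof}
These two graphs are positive. Conversely, let the graph be locally split. The pattern $(x^{n_1},h(x)^{n_2})$ shows that $h(x)$ is empty or has the color of $x$. If $h$ does not erase every letter, apply Lemma~\ref{lem:rigid} to the identity and $h$ on $\Sigma^+$. Case (a) is impossible, so $\ell\,h(a)\,r=r\,a\,\ell$ for all letters $a$, with $\ell$ or $r$ empty. A nonempty $r$ would end with every letter, and a nonempty $\ell$ would start with every letter. Hence $h(a)=a$.
\end{proof}

\paragraph*{Rational Relations.}
The equivalence of (1) and (3), the equivalence of (1) and (2), and decidability all fail once an automaton may choose between two deterministic computations.

\begin{theorem}\label{thm:limits}
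Among the unions of two binary deterministic rational relations,
\begin{itemize}
\item[(a)] some relation is locally split, but not selectable by generalized core spanners;
\item[(b)] some relation is selectable by generalized core spanners, but not by core spanners;
\item[(c)] each of the conditions (1), (2), and (3) of Theorem~\ref{thm:main} is undecidable.
\end{itemize}
\end{theorem}
\begin{proof}
In each part, $R$ is the complement of an intersection $Y$ of two deterministic rational relations. For $r\ge1$, let $\code(n_1,\dots,n_r)=\tb\ta^{n_1}\tb\cdots\ta^{n_r}\tb$. A \emph{segment} of a word is an occurrence of some $\ta^n$ with a $\tb$ directly on each side.

\emph{(a)} Let $s$ be the morphism that swaps $\ta$ and $\tb$. Intersect its graph with the set of all $(\code(n_1,\dots,n_r),s(\code(m_1,\dots,m_r)))$ such that $n_1=1$ and $m_{i+1}=n_i+1$ for $i<r$. This gives $Y=\{(x_r,s(x_r))\mid r\ge1\}$, where $x_r=\code(1,\dots,r)$.

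The words of a fixed pattern have a bounded number of distinct segment lengths. Indeed, a segment of a power $u_j^{n_j}$ is shorter than $u_j$, and there are boundedly many other segments. So every $E(Y,\alpha)$ is finite, and $R$ is locally split. On the other hand, a common factor of some $x_r$ and some $s(x_{r'})$ contains neither $\ta\ta$ nor $\tb\tb$, and so has length at most $4$. If $Y$ were definable, Lemma~\ref{lem:splitting} would make it a finite union of Cartesian products. But $Y$ is the graph of an injective function with an infinite domain.

\emph{(b)} Among the pairs $(\code(n_1,\dots,n_r),\code(m_1,\dots,m_r))$, let $Y_1$ contain those where $n_i<m_i$ for all $i$ and $m_i\ne n_i+1$ for some $i$. Let $Y_2$ contain those where $m_i<n_{i+1}$ for all $i<r$. Let $Y=Y_1\cap Y_2$.

Segments can be compared by the prefix relation. So a formula can state that both words are codes with strictly increasing segment lengths, and that the two sets of lengths are disjoint and alternate, starting in the first word and ending in the second. It can add that for some segment $z$ of the first word, $z\ta$ is not a segment of the second. Thus $Y$ and $R$ are definable.

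Suppose that $R$ is selectable by core spanners. Evaluating its formula on the word $xy$, we see that $R$ is the projection to $(x,y)$ of a combination, by $\land$ and $\lor$, of regular constraints and $e$ equations of the form $v=v'v''$. Choose $p\ge1$ such that $\ta^p$ is idempotent in a finite monoid that recognizes all the constraints. Let $r=e+1$, $n_i=3pi$, and $m_i=n_i+1$. The corresponding pair is in $R$, and we fix a solution for it.

Let $\theta_n$ lengthen every segment of length $n$ by $p$. For $n\ge p$, this preserves the regular constraints. At most one segment of $v'v''$ is not a segment of $v'$ or of $v''$. So $\theta_n(v'v'')=\theta_n(v')\theta_n(v'')$ for all but at most one $n$. Hence some $\theta_{m_i}$ turns our solution into another solution. It leaves $x$ unchanged and replaces $m_i$ by $m_i+p<3p(i+1)$. The resulting pair is in $Y$, a contradiction.

\emph{(c)} Let $g,h\colon[n]^*\to\{0,1\}^*$ be a non-erasing instance of Post's correspondence problem. Define injective morphisms by $\gamma(j)=\ta^{j+1}\tb$, $\eta(0)=\tb\ta$, and $\eta(1)=\tb\tb\ta$. Let $Y$ be the intersection of $\{(\gamma(z),\eta(g(z)))\mid z\in[n]^+\}$ with the same relation for $h$. If there is no solution, then $R=(\Sigma^*)^2$ satisfies all three conditions. If $z$ is a solution, let $u=\gamma(z)$ and $v=\eta(g(z))$. Their colors differ, since only $u^\omega$ contains $\ta\ta$. The exponent set of $Y$ on $(u^{n_1},v^{n_2})$ is $\{(j,j)\mid j\ge1\}$, which does not split. So $R$ satisfies none of the conditions.
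\end{proof}

\section{Conclusions}
The Exact Fooling Lemma gives a condition that every selectable relation satisfies. We showed that it characterizes selectability in four classes, three of which are not restricted to bounded languages, and that it does not do so for all rational relations.

Two questions remain open here. The first concerns unambiguous multi-tape automata. They lie between the deterministic automata of Theorem~\ref{thm:main} and those of Theorem~\ref{thm:limits}, which have at most two accepting runs per tuple. Our proof does not extend to them, because it uses that every state accepts a quotient of the given relation. The second is the complexity of deciding selectability, for which our parallel searches give no useful bound.

\appendix

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
\begin{proof}
Write $f(z_0)=u^s$ and $g(z_0)=v^{s'}$.

\emph{Irregular elements.} If $x\notin u^*$, then $u^Nx$ is primitive for all large $N$. Otherwise its primitive root $y$ has at most half its length, so $u^\omega$ and $y^\omega$ have a common prefix of length $|u|+|y|$. The periodicity lemma gives $y=u$, and then $x\in u^*$.

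The images of $z_0^nz$ are $u^{sn}f(z)$ and a conjugate of $v^{s'n}g(z)$. They have the same color for large $n$, so $f(z)\in u^*$ if and only if $g(z)\in v^*$. Call $z$ \emph{irregular} if $f(z)\notin u^*$. If there is no irregular element, then (a) holds, so assume that there is one. For irregular $z$ and large $n$, the two images are primitive, and hence conjugate. Comparing lengths gives $s=s'$ and $|f(z)|=|g(z)|$.

\emph{Defects.} A \emph{defect} of a cyclic or two-sided infinite word $W$ is a position $i$ with $W(i)\ne W(i+|u|)$. For irregular $z$, let
\[ W_z=\cdots uu\,f(z)\,uu\cdots\qquad\text{and}\qquad W'_z=\cdots vv\,g(z)\,vv\cdots, \]
where $f(z)$ and $g(z)$ start at position $0$. All their defects lie between $-|u|$ and $|f(z)|$. The word $W_z$ has a defect, as otherwise $f(z)u^\omega=u^\omega$, and then $f(z)\in u^*$ because $u$ is primitive. The same holds for $W'_z$. Let $\delta(z)$ and $\delta'(z)$ be their first defects.

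Let $z_1,\dots,z_m$ be irregular and $n_1,\dots,n_m$ large. The two images of $z_0^{n_1}z_1\cdots z_0^{n_m}z_m$ have the same length and color, so they are equal as cyclic words. Their defects form $m$ clusters of bounded width that are far apart. Under $f$, the distance from the start of cluster $i$ to the start of the next cluster is
\begin{equation}\label{eq:dist}
|f(z_i)|+sn_{i+1}|u|+\delta(z_{i+1})-\delta(z_i),
\end{equation}
with indices modulo $m$. The cyclic sequence of these distances must be the same under $g$.

\emph{Antimorphisms.} Take $z_1=z_2=z_3$ and distinct $n_1,n_2,n_3$. If $g$ is an antimorphism, the same three distinct distances occur under $f$ and $g$, but in opposite cyclic orders. This is impossible.

\emph{Morphisms.} The distances under $g$ are given by~\eqref{eq:dist} with $\delta'$ in place of $\delta$. Take $m=2$ and $n_1$ much larger than $n_2$, and compare the shorter distances. This shows that $d=\delta'(z)-\delta(z)$ is the same for all irregular $z$. For $m=1$, the rotation between the two images must align the starts of the clusters. Letting $n_1$ grow, we get $W'_z(i+d)=W_z(i)$ for all $i$.

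Suppose that $d\ge0$, and let $c$ be the suffix of length $d$ of $\cdots uu$. Then $g(z)v^\omega=c\,f(z)u^\omega$. Since $|f(z)|=|g(z)|$, we have $c\,f(z)=g(z)\,c'$ for a word $c'$ of length $d$ with $c'u^\omega=v^\omega$. As $v^\omega$ has period $|u|$, it follows that $c'=c$. So $g(z)\,c=c\,f(z)$. If $d<0$, symmetry gives a fixed word $c$ with $c\,g(z)=f(z)\,c$.

This proves the identity in (b) for irregular $z$. In the free group, it reads $g(z)=\kappa f(z)\kappa^{-1}$ for a fixed $\kappa$. If $z$ is not irregular and $z'$ is, then $zz'$ is irregular. The identities for $zz'$ and $z'$ give the one for $z$.
\end{proof}

\section{Proof of Lemma~\ref{lem:tame}}\label{app:tame}
For $T\subseteq M$, let $T^{(i)}=\{x\in T\mid x[i]=\eps\}$.

\begin{lemma}\label{lem:closure}
Tame relations are closed under $T\mapsto T^{(i)}$, and under left and right quotients by elements of $M$. If $u\in\Sigma^+$ and $S\subseteq\N^k$ is semi-linear, then $\{(u^{n_1},\dots,u^{n_k})\mid\vec n\in S\}$ is tame.
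\end{lemma}
\begin{proof}
The operation $T\mapsto T^{(i)}$ commutes with unions and products, and maps an atom to itself or to a subset of $\{1\}$. For quotients, it suffices by symmetry to treat the left quotient by $x=d_i(a)$. It commutes with disjoint unions, and
\[ x^{-1}(TT')=(x^{-1}T)\,T'\ \cup\ T^{(i)}\,(x^{-1}T'). \]
If $TT'$ is unambiguous, then this union is disjoint and both products are unambiguous. The quotient of a singleton has at most one element. The quotient of $d_J(L)$ is empty or equal to $d_{J\setminus\{i\}}(a)\,d_J(a^{-1}L)$, and the quotient of $t^*$ is $(x^{-1}\{t\})\,t^*$. The last assertion follows by writing $S$ as a disjoint union of linear sets with unique representations.
\end{proof}

The induction uses automata whose states are relations, and which may stop on reaching a tame relation.

\begin{definition}
A \emph{system} is a finite set $\Sys$ of rational, locally split subsets of $M$, with a map $\tau\colon\Sys\to[k]$, such that for every $P\in\Sys$ and $i=\tau(P)$:
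\begin{itemize}
\item $P^{(i)}$ is tame, and
\item for every $a\in\Sigma$, the relation $d_i(a)^{-1}P$ is tame or belongs to $\Sys$.
\end{itemize}
\end{definition}

Left quotients of rational, locally split relations are again rational and locally split, since $E(x^{-1}P,\alpha)=E(P,x\alpha)$.

\begin{proposition}\label{prop:system}
Every member of a system is tame.
\end{proposition}
\begin{proof}
Among the systems with a member that is not tame, choose one for which $I=\tau(\Sys)$ has the least size. Delete its tame members. For $i=\tau(P)$, draw an edge with label $d_i(a)$ from $P$ to $d_i(a)^{-1}P$ whenever the latter is in $\Sys$. Then restrict $\Sys$ to a strongly connected component that no edge leaves. The result is a strongly connected system without tame members, and $\tau(\Sys)=I$ by minimality.

Fix $Q\in\Sys$. We reach a contradiction by showing that $Q$ is tame. A path from $Q$ is determined by its label $w\in M$, and it ends in $w^{-1}Q$. We identify it with its label. A \emph{loop} is a path from $Q$ to $Q$. Let $\Path(P)$ be the set of paths from $Q$ to $P$. For $i=\tau(P)$, let
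\[ \Exit(P)=P^{(i)}\ \cup\bigcup_{a\,:\ d_i(a)^{-1}P\notin\Sys} d_i(a)\cdot\bigl(d_i(a)^{-1}P\bigr). \]
This relation is tame. Every tuple of $Q$ has a unique longest path as a prefix, so
\begin{equation}\label{eq:exit}
Q=\bigcup_{P\in\Sys}\Path(P)\cdot\Exit(P),
\end{equation}
where the union is disjoint and the products are unambiguous. If there is no edge, then $Q$ is tame. So we assume that every vertex has an outgoing edge.

\medskip\noindent\emph{Blocks.}
A loop is \emph{full} if it is nonempty on every tape in $I$. Two tapes of $I$ are in the same \emph{block} if they have the same color in every full loop. A full loop is \emph{generic} if tapes from different blocks have different colors in it. A block $B$ is
\begin{itemize}
\item \emph{periodic} if there are pairwise conjugate primitive words $u_i$ with $z[i]\in u_i^*$ for all $i\in B$ and all loops $z$;
\item \emph{aligned} if there are $i_0\in B$ and $\ell,r\in M$ with $\ell\,z[B]\,r=r\,d_B(z[i_0])\,\ell$ for all loops $z$.
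\end{itemize}

\begin{claim}\label{cl:generic}
Every path from $Q$ extends to a generic loop. If $z_0$ is generic and $z$ is a loop, then $z_0^nz$ is generic for large $n$. Every block is periodic or aligned.
\end{claim}
\begin{proof}[Proof of Claim]
Let $z_0$ be a full loop, let $z_1,\dots,z_m$ be loops, and let $y=z_0^{n_1}z_1\cdots z_0^{n_m}z_m$ with large exponents. Suppose that $u=z_0[i]$ and $v=z_0[j]$ have different colors. Every factor of $y[j]^\omega$ of length at least $2(|u|+|v|)+\max_l|z_l[j]|$ contains a factor of $v^\omega$ of length $|u|+|v|$. By the periodicity lemma, $y[j]^\omega$ does not contain $u^{n_1}$. So $y[i]$ and $y[j]$ have different colors. This proves the second assertion.

Now choose, among the full loops that extend a given path, a loop $z_0$ with the largest number of colors. Each $y$ as above is also such an extension, and it keeps different colors different. By maximality, it keeps equal colors equal. Hence Lemma~\ref{lem:rigid} applies to the projections of the loops to any two tapes that have the same color in $z_0$. Both of its conclusions imply that these tapes are in the same block. So $z_0$ is generic.

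Finally, fix a tape $i_0$ of a block, and use its projection as $f$. The same case of Lemma~\ref{lem:rigid} then holds for all tapes of the block. In case (a) the block is periodic, and in case (b) it is aligned.
\end{proof}

\medskip\noindent\emph{Case 1, there is one block.}
Let $t$ be the label of a path from $P$ to $Q$, so that $\Path(P)\,t$ is a set of loops. If $I$ is aligned, then
\[ \ell\cdot\Path(P)\cdot t\,r=r\cdot d_I(L)\cdot\ell, \]
where $L$ is the regular language of the $i_0$-th components of $\Path(P)\,t$. If $I$ is periodic, choose a word $u$ and $\ell\in M$ with $\ell[i]\,u_i=u\,\ell[i]$ for $i\in I$. Then
\[ \ell\cdot\Path(P)\cdot t=\{(u^{n_1},\dots,u^{n_k})\mid\vec n\in S\}\cdot\ell, \]
where $S$ is semi-linear by Parikh's theorem. In both cases $\Path(P)$ is tame by Lemma~\ref{lem:closure}, and $Q$ is tame by~\eqref{eq:exit}.

\medskip\noindent\emph{Case 2, there are several blocks.}
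Fix a block $B$, and let $C=I\setminus B$. We construct a system that uses only the tapes in $C$.

\begin{claim}\label{cl:torsion}
For every generic loop $z$, there is an $N\ge1$ with $(z[B]^N)^{-1}Q=Q$.
\end{claim}
\begin{proof}[Proof of Claim]
For $x\in M$, let $G_x=\{(n,m)\mid z[B]^n\,z[C]^m\,x\in Q\}$ and $A_x=\{n\mid(n,0)\in G_x\}$. Since $Q$ is locally split and $z$ is generic, $G_x$ is a finite union of products of two semi-linear subsets of $\N$. So beyond some threshold for $n$, it has a period $p\geq 1$ in $n$, for all $m$. Since $z^{-1}Q=Q$, we have $(n,m)\in G_x$ if and only if $(n+1,m+1)\in G_x$. Together, these facts give $n\in A_x\iff n+p\in A_x$ for all $n\ge0$.

We need a period that does not depend on $x$. Let $E_x$ be the set of all $\vec n\in\N^B$ with $\prod_{i\in B}d_i(z[i])^{n_i}\cdot x\in Q$. Fix an automaton for $Q$. Take its product with one automaton per tape $i$, which consists of a cycle spelling $z[i]$ (if $i\in B$) followed by a path spelling $x[i]$. No cycle of the product reads a letter of $x$, so the lengths of its simple cycles are bounded independently of $x$. Decomposing runs into simple cycles shows that $E_x$ is a finite union of linear sets whose period vectors come from a finite set $V$ that does not depend on $x$.

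Let $\vec 1$ be the all-ones vector. Choose $N\ge1$ such that $N\vec 1$ is an $\N$-combination of $V'$ whenever $V'\subseteq V$ and some positive multiple of $\vec 1$ is an $\N$-combination of $V'$. Let $n\in A_x$. Infinitely many of the vectors $(n+jp)\vec 1$ lie in one linear set of $E_x$. By Dickson's lemma, two of them differ by an $\N$-combination of its period vectors. Hence $n+jp+N\in A_x$ for some $j$, and so $n+N\in A_x$. Conversely, $n+N\in A_x$ implies $n+pN\in A_x$ by the same argument, and so $n\in A_x$. For $n=0$, this says that $x\in Q$ if and only if $z[B]^Nx\in Q$.
\end{proof}

Call $(P,s)\in\Sys\times M$ \emph{valid} if there are $w\in\Path(P)$ and a loop $z$ with $w[B]\,s=z[B]$ and $z[B]^{-1}Q=Q$. Then $s$ is empty outside $B$. It is the part of the prefix $z[B]$ that has not been read yet. As $ws=z[B]\,w[C]$, we have
\begin{equation}\label{eq:valid}
s^{-1}P=w[C]^{-1}Q.
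\end{equation}
By Claims~\ref{cl:generic} and~\ref{cl:torsion}, every path $w$ from $Q$ witnesses some valid pair. A valid pair is \emph{ready} if $\tau(P)\in C$. It is \emph{stuck} if $\tau(P)\in B$ and $s[\tau(P)]=\eps$.

\begin{claim}\label{cl:finite}
The stuck pairs $(P,s)$ give only finitely many relations $s^{-1}P$.
\end{claim}
\begin{proof}[Proof of Claim]
Fix $P$, and the label $t$ of a path from $P$ to $Q$. Suppose that $B$ is aligned. Then every loop has the same length on all tapes in $B$. This applies to $wt$ and to $z$, so the lengths of the words $s[i]$ with $i\in B$ differ by at most the total length of $t$. In a stuck pair one of these words is empty, which leaves finitely many $s$.

Suppose that $B$ is periodic. Then $H=\{z[B]\mid z\text{ a loop}\}$ is commutative and embeds into $\N^B$. It acts by left quotients on $O=\{h^{-1}Q\mid h\in H\}$. By commutativity, an element that fixes $Q$ fixes all of $O$. So by Claim~\ref{cl:torsion}, $z_0[B]$ acts as a permutation of finite order for every generic loop $z_0$. The same then holds for every loop $z$, because $z_0^nz$ is generic for large $n$. The group generated by these permutations is an abelian torsion group and a quotient of a subgroup of $\mathbb Z^B$. It is therefore finite, and so is $O$.

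It remains to see that for $w\in\Path(P)$, the element $(wt)[B]^{-1}Q$ of $O$ determines $w[C]^{-1}Q$. Given this element, choose $h\in H$ that maps it to $Q$. Then $(w[B]\,t[B]\,h)^{-1}Q=Q$, and as in~\eqref{eq:valid} we get $w[C]^{-1}Q=(t[B]\,h)^{-1}P$.
\end{proof}

Each relation in Claim~\ref{cl:finite} also comes from a ready pair. To see this, extend the witness $w$ along a shortest path to a vertex $P'$ with $\tau(P')\in C$. This does not change $w[C]$, so~\eqref{eq:valid} applies. Choose one such ready pair for each of the finitely many relations, and let $K$ bound the total lengths $|s|$ of their second components. Define the finite set
\[ \Sys'=\{s^{-1}P\mid(P,s)\text{ is ready and }|s|\le K\}. \]
For each member, fix one such pair $(P,s)$ and assign to it the tape $\tau(P)\in C$.

We show by induction on $|s|$ that for every valid pair $(P,s)$ with $|s|\le K$, the relation $s^{-1}P$ is tame or in $\Sys'$. This is clear for ready pairs and for stuck pairs. Otherwise $s=d_i(a)\,s'$ with $i=\tau(P)$, and $s^{-1}P=s'^{-1}P'$ for $P'=d_i(a)^{-1}P$. Either $P'$ is tame, and Lemma~\ref{lem:closure} applies, or $(P',s')$ is valid, and the induction hypothesis applies.

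Now let $(P,s)$ be ready with $|s|\le K$, and let $i=\tau(P)$. As $s[i]=\eps$, the relation $(s^{-1}P)^{(i)}=s^{-1}(P^{(i)})$ is tame. Also, $d_i(a)^{-1}(s^{-1}P)=s^{-1}P'$ for $P'=d_i(a)^{-1}P$, where either $P'$ is tame or $(P',s)$ is valid. So $\Sys'$ is a system. It uses fewer tapes than $\Sys$, and hence all its members are tame. Since $(Q,1)$ is valid, $Q$ is tame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
We use induction on $k$. For $k=1$, the relation $R$ is a regular language, and so an atom. Let $k\ge2$, and take a deterministic automaton for $R$. For a state $p$, let $R_p$ be the relation obtained by making $p$ the initial state. If a path with label $w\in M$ leads from the initial state to $p$, then $R_p=w^{-1}R$ by determinism. Let $\Sys$ be the set of these relations. For each of them, fix such a state $p$, and let $\tau(R_p)$ be its tape $i$.

Every $d_i(a)^{-1}R_p$ is empty or in $\Sys$. The relation $R_p^{(i)}$ is locally split as a relation on the other $k-1$ tapes. It is also deterministic rational: follow the transition $d_i(\dashv)$ from $p$, if there is one, and delete all transitions on tape $i$. By induction, it is tame. Thus $\Sys$ is a system that contains $R$, and Proposition~\ref{prop:system} applies.
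\end{proof}

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
Take a transducer for $R$ in which every state lies on an accepting run. A nonempty path $z$ from $p$ to $q$ has an input $f(z)\in\Sigma^+$ and a composed update $\sigma_z\colon V_q\to(\Sigma\cup V_p)^*$. We extend $\sigma_z$ to a morphism that fixes $\Sigma$, so that $\sigma_{zz'}=\sigma_z\circ\sigma_{z'}$.

The \emph{type} of $z$ consists of $p$, $q$, and the map obtained from $\sigma_z$ by deleting all letters of $\Sigma$. The types, together with a zero for undefined products, form a finite semigroup. The registers cut the words $\sigma_z(X)$ into possibly empty words over $\Sigma$, which we call the \emph{gaps} of $z$. The \emph{record} $\rec(z)$ is the tuple that lists $f(z)$ and then all gaps. For fixed types of $z$ and $z'$, the record of $zz'$ is assembled from $\rec(z)$ and $\rec(z')$.

\subsection{Idempotent Loops}
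Let $e$ be an idempotent type, and let $F_e$ be the semigroup of the paths of type $e$. They are loops at some state $q$. Send each register $Y\in V_q$ to the register $X$ such that $Y$ occurs in $\sigma_z(X)$. This map depends only on $e$, and it is idempotent. Call its fixed points \emph{persistent} and the other registers \emph{transient}.

For $z\in F_e$ and transient $Y$, we have $\sigma_z(Y)\in\Sigma^*$. For persistent $X$, we have $\sigma_z(X)=\lambda_zX\rho_z$, where $\lambda_z$ and $\rho_z$ consist of letters and transient registers. We suppress their dependence on $X$. For $z,z'\in F_e$, this gives
\begin{equation}\label{eq:compose}
\sigma_{zz'}(Y)=\sigma_{z'}(Y),\qquad\lambda_{zz'}=\sigma_z(\lambda_{z'})\,\lambda_z,\qquad\rho_{zz'}=\rho_z\,\sigma_z(\rho_{z'}).
\end{equation}
Fix $z_e\in F_e$, and let $F=F_ez_e$. For persistent $X$ and $z\in F$, define the words
\[ g_X(z)=\sigma_{z_e}(\rho_z)\qquad\text{and}\qquad g'_X(z)=\sigma_{z_e}(\lambda_z) \]
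over $\Sigma$. On transient registers, $\sigma_z$ agrees with $\sigma_{z_e}$ for all $z\in F$. So by~\eqref{eq:compose}, $g_X$ is a morphism and $g'_X$ is an antimorphism on $F$.

\begin{lemma}\label{lem:identities}
If $R$ is locally split or cut-and-paste, then every idempotent type $e$ satisfies one of the following.
\begin{itemize}
\item[(P)] There is a primitive word $u$ with $f(F)\subseteq u^*$, and each of the maps $g_X$ and $g'_X$ has its image in $v^*$ for some conjugate $v$ of $u$.
\item[(A)] Every $g'_X$ is constantly $\eps$. Every $g_X$ is constantly $\eps$, or there are words $\ell,r$ with $\ell\,g_X(z)\,r=r\,f(z)\,\ell$ for all $z\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
For $z\in F$, insert $z_ez^n$ into an accepting run through $q$. We have
\[ \sigma_{z_ez^n}(X)=g'_X(z)^n\,\sigma_{z_e}(X)\,g_X(z)^n \]
for persistent $X$, and the values of the transient registers do not depend on $n$. Hence there is a pattern $\alpha$ with $\alpha(n,\dots,n)\in R$ for all $n$. Its first component is $x_0f(z)^{n_1}x_1$, and its other components have one power for each nonempty $g_X(z)$ and $g'_X(z)$.

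Suppose that one of these words, say $v$, does not have the color of $f(z)$. If $R$ is locally split, then infinitely many points $(n,\dots,n)$ lie in one product of $E(R,\alpha)$. We can then fix the exponents of the color of $f(z)$ and let the others grow. This gives arbitrarily long outputs for one input, which is impossible. If $R$ is cut-and-paste, then $v^n$ is $K$-built from $x_0f(z)^nx_1$ for all $n$. This is also impossible, as the common factors of these words have bounded length by the periodicity lemma.

So every nonempty $g_X(z)$ or $g'_X(z)$ has the color of $f(z)$. Apply Lemma~\ref{lem:rigid} to each of these maps that is not constantly $\eps$, taking for $z_0$ an element on which it is nonempty. We obtain (P) if $f(F)\subseteq u^*$ for some primitive $u$, and (A) otherwise.
\end{proof}

\subsection{Constructing the Formula}

\begin{lemma}\label{lem:construct}
If every idempotent type satisfies (P) or (A), then $R$ is positive and cut-and-paste.
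\end{lemma}
\begin{proof}
For a type $t$, let $Z_{0,t}$ be the set of transitions of type $t$. Let $Z_{h+1,t}$ be the union of $Z_{h,t}$, of all $Z_{h,t'}Z_{h,t''}$ with $t't''=t$, and, if $t$ is idempotent, of $Z_{h,t}^+$. These are regular sets of paths. Simon's factorization forest theorem~\cite{Sim} states that for some $h$, every $Z_{h,t}$ contains all paths of type $t$. Apart from finitely many tuples with empty input, $R$ is a finite union of relations assembled from these $\rec(Z_{h,t})$.

It therefore suffices to show, by induction on $h$, that $\rec(Z_{h,t})$ is positive and cut-and-paste. Finite sets, unions, and products are immediate. So let $Z\subseteq F_e$ be regular, and let $\rec(Z)$ have both properties. We show that $\rec(Z^+)$ has them.

\medskip\noindent\emph{Case (P).}
Let $z\in F_e$. As $f(z_ez_e)$ and $f(zz_e)$ are in $u^*$, we have $f(z)\in u^+$. By~\eqref{eq:compose},
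\[ g_X(zz_e)=\sigma_{z_e}(\rho_z)\,\sigma_z(\rho_{z_e})\qquad\text{and}\qquad g'_X(zz_e)=\sigma_z(\lambda_{z_e})\,\sigma_{z_e}(\lambda_z). \]
Every transient register occurs in $\lambda_{z_e}$ or $\rho_{z_e}$ for some $X$. So every gap of $z$ is a factor of one of these words, and hence of $u^\omega=f(z)^\omega$. Its length is at most linear in $|f(z)|$, so $\rec(Z^+)$ is cut-and-paste.

Moreover, $\rec(Z^+)$ is covered by finitely many patterns whose components have the form $s\,u^n s'$ with $|s|,|s'|<|u|$. It is itself a regular transduction: guess a path in $Z^+$, keep its type in the state, and keep its gaps in registers. By Lemma~\ref{lem:effective}, its exponent sets on these patterns are semi-linear. They split because there is only one color. So $\rec(Z^+)$ is positive by Lemma~\ref{lem:fooling}.

\medskip\noindent\emph{Case (A).}
We only need to consider paths $z=z_1z'z_2$ with $z_1,z_2\in Z$ and $z'\in Z^*$. By~\eqref{eq:compose}, we have $\sigma_z(Y)=\sigma_{z_2}(Y)$ for transient $Y$. For persistent $X$, we have $\sigma_z(X)=A_X\,\sigma_{z_1}(X)\,B_X$ with $A_X,B_X\in\Sigma^*$. The word $A_X$ is a factor of $g'_X(zz_e)$, and so it is empty. Also,
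\[ g_X(zz_e)=\sigma_{z_e}(\rho_{z_1})\,B_X\,\sigma_{z_2}(\rho_{z_e}). \]
If $g_X$ is constantly $\eps$, then $B_X=\eps$. Otherwise, with $x'=f(z')$, the word $B_X$ is the unique solution of
\begin{equation}\label{eq:middle}
\ell\,\sigma_{z_e}(\rho_{z_1})\,B_X\,\sigma_{z_2}(\rho_{z_e})\,r=r\,f(z_1)\,x'\,f(z_2)\,f(z_e)\,\ell.
\end{equation}
This is a word equation in $B_X$, $x'$, and the components of $\rec(z_1)$ and $\rec(z_2)$.

We can now define $\rec(ZZ^*Z)$. Quantify two tuples of $\rec(Z)$, a word $x'$ in the regular language $f(Z)^*$, and the words $B_X$. Require $B_X=\eps$ or~\eqref{eq:middle}, as appropriate, and assemble the record. Every record of a path in $ZZ^*Z$ satisfies this formula. Conversely, given a solution, choose $z_1,z_2\in Z$ with the given records, and $z'\in Z^*$ with input $x'$. By uniqueness of the $B_X$, the assembled tuple is $\rec(z_1z'z_2)$.

Each $B_X$ is empty or a factor of $r\,f(z)f(z_e)\,\ell$. By the induction hypothesis, the two records and their witnesses are $K$-built from $f(z)$, for a fixed $K$. Hence $\rec(Z^+)$ is positive and cut-and-paste.
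\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
The first assertion follows from Lemmas~\ref{lem:identities} and~\ref{lem:construct}. Positive relations are locally split by Lemmas~\ref{lem:positive} and~\ref{lem:fooling}. So $R$ is locally split if and only if every idempotent type satisfies (P) or (A) for some choice of the words $u,v,\ell,r$.

The idempotent types and the paths $z_e$ can be computed, and we enumerate all choices of these words. For primitive $v$, we have $y\in v^*$ if and only if $yv=vy$. So for each choice, (P) and (A) are finite conjunctions of identities on the regular set $F$. Each side of an identity is a product of constants and of $f(z)$, $g_X(z)$, or $g'_X(z)$. It is computed by a deterministic streaming string transducer that reads the path $z$ and stores its record. Equivalence of such transducers is decidable~\cite{AC}, which proves the second assertion.
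\end{proof}

\end{document}
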